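\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[french, english]{babel}

\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\pa}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

{\LARGE \centerline{A short construction of}}
{\LARGE \centerline{non locally trivializable $CR$ line bundles}}
\vspace{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Brinkschulte and Hill proved that on a compact Lorentzian $CR$ hypersurface of $CR$ dimension $n\neq 3$ the trivial line bundle has deformations which are nowhere locally $CR$ trivializable. We give a short proof of this theorem and of its companion in higher codimension. It uses one family of Gaussian $(0,1)$-forms, one application of Baire's theorem, and the Green operator in degree $(0,2)$. No formal $CR$ embedding is needed.
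\end{abstract}

\begin{otherlanguage}{french}
\begin{abstract}
Brinkschulte et Hill ont montr\'e que, sur une hypersurface $CR$ lorentzienne compacte de dimension $CR$ $n\neq 3$, le fibr\'e en droites trivial admet des d\'eformations qui ne sont nulle part localement $CR$ trivialisables. Nous donnons une preuve courte de ce th\'eor\`eme et de son analogue en codimension sup\'erieure. Elle utilise une seule famille de $(0,1)$-formes gaussiennes, le th\'eor\`eme de Baire et l'op\'erateur de Green en degr\'e $(0,2)$. Aucun plongement $CR$ formel n'est n\'ecessaire.
\end{abstract}
\end{otherlanguage}

\section{Introduction}

A holomorphic line bundle has a nonvanishing holomorphic section near every point of its base. A $CR$ line bundle may have no nonvanishing $CR$ section over any open set. Brinkschulte and Hill \cite{BH2} showed that on certain compact $CR$ manifolds such bundles occur arbitrarily close to the trivial one. The purpose of this note is to give a simpler proof of their two theorems, with hypotheses and conclusions unchanged.

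\begin{theorem}\label{main}\ \\
Over every compact abstract Lorentzian $CR$ hypersurface $M$ of $CR$ dimension $n\neq 3$ there are complex $CR$ line bundles $L_a$, $a>0$, with the following properties. Each $L_a$ is differentiably trivial; $L_a$ converges to the trivial $CR$ line bundle $L_0=M\times\C$ as $a\to 0$; and no $L_a$ with $a>0$ is $CR$ trivializable over any nonempty open subset of $M$.
\end{theorem}

The hyperquadrics $|z_0|^2+|z_1|^2=|z_2|^2+\dots+|z_{n+1}|^2$ in $\C\PP^{n+1}$, $n\ne3$, are examples. In higher codimension the statement is the following.

\begin{theorem}\label{higher}\ \\
The conclusion of Theorem \ref{main} also holds for every compact abstract $1$-pseudoconcave $CR$ manifold of type $(2,k)$.
\end{theorem}

By contrast, Webster \cite{W} proved that $CR$ vector bundles over strictly pseudoconvex hypersurfaces of large enough dimension are locally trivializable.\\

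Both theorems come down to finding a global $\opa_M$-closed $(0,1)$-form which is nowhere locally exact. For locally embeddable Lorentzian hypersurfaces, Hill and Nacinovich \cite[Proposition 6.1]{HN3} give a short explicit counterexample to the Poincar\'e lemma at one point. For the global problem on an abstract $M$, the proof in \cite{BH2} relies on \cite{AFN,BH1,BHN}. There $M$ is first embedded to infinite order at a point, and the image is put in normal form. Two families of peak forms, of bidegrees $(0,1)$ and $(n+k,n-1)$, are constructed on it, each closed to infinite order, and their pairing is evaluated asymptotically. Repeated use of the Baire and open mapping theorems then gives the result.

Here we test a single form against its own projection onto the closed forms. If the desired form did not exist, all $(0,1)$-forms $g$ supported in some open set would satisfy
\begin{equation}\label{key}
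\|g\|^2\le |(G\opa_Mg,\opa_Mg)|+C\,\|g\|_{\mathcal C^m}\,\|\opa_M^*g\| ,
\end{equation}
where $G$ is the Green operator in degree $(0,2)$. As $G$ is compact, we can violate (\ref{key}) with forms for which $\opa_Mg$ tends to zero only \emph{weakly}. This needs no more than the right quadratic terms in the phase. Higher accuracy is required only for $\opa_M^*g$, which involves a single vector field, and is obtained by integrating polynomials in one variable. Thus the formal embedding, the second family and the pairing all disappear, and no overdetermined system has to be solved to high order. Apart from elementary functional analysis, we quote only the subelliptic theory in degree $(0,2)$, on which \cite{BH2} also rests.

Several ingredients are classical. Refuting an inequality obtained from Baire's theorem by Gaussian approximate solutions is H\"ormander's method \cite{Ho}. The correction of peak functions to global solutions goes back to Boutet de Monvel \cite{BdM}, and is used for forms in \cite{BH1,BHN,BH2}. Reversing the complex structure in the negative directions is a known device in mixed signature; see for instance \cite{BS}. The passage from forms to bundles in Section 4 is that of \cite{H,BH2}.

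\section{Definitions}

An \emph{abstract $CR$ manifold of type $(n,k)$}, with $n,k\geq1$, is a smooth manifold $M$ of dimension $d=2n+k$ with a rank $n$ subbundle $T^{0,1}M\subset\C TM$ which meets its conjugate only in the zero section and whose sections are closed under brackets. The smooth sections of $\Lambda^q(T^{0,1}M)^*$ form the space $\mathcal C^\infty_{0,q}(M)$ of $(0,q)$-forms, and $\mathcal D_{0,q}(U)$ consists of those with compact support in $U$. The operator $\opa_M$ is given by the usual formula for the exterior derivative, applied to sections of $T^{0,1}M$.

A real covector $\xi\in T_p^*M$ is \emph{characteristic} if it annihilates $T^{0,1}_pM$. Its \emph{Levi form} is the Hermitian form
$$\mathcal L_\xi(V,W)=\frac1{2i}\,\xi([V,\ol W])$$
on $T^{0,1}_pM$, where $V,W$ are extended to sections of $T^{0,1}M$. We call $\xi$ \emph{Lorentzian} if exactly one eigenvalue of $\mathcal L_\xi$ is negative and the others are positive. $M$ is a \emph{Lorentzian hypersurface} if $k=1$ and there is a Lorentzian covector at each point. It is \emph{$1$-pseudoconcave} if $\mathcal L_\xi$ has eigenvalues of both signs for every characteristic $\xi\ne0$.\\

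A \emph{complex $CR$ line bundle} over $M$ is a smooth complex line bundle whose total space carries a $CR$ structure of type $(n+1,k)$, for which the projection is a $CR$ submersion and addition and scalar multiplication are $CR$ maps \cite{HN2}. It is \emph{$CR$ trivializable} over $U$ if its restriction to $U$ is $CR$ isomorphic to $U\times\C$. In that case it has a nonvanishing $CR$ section over $U$.\\

Let $M$ be compact, and fix a Hermitian metric on $T^{0,1}M$ and a smooth positive density on $M$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, $\opa_M^*$ for the formal adjoint, and $\Box_M=\opa_M\opa_M^*+\opa_M^*\opa_M$. We say that $M$ is \emph{subelliptic in degree $(0,2)$} if, for some Sobolev exponent $\varepsilon>0$,
$$\|\beta\|_{W^\varepsilon}\le C\big(\|\opa_M\beta\|+\|\opa_M^*\beta\|+\|\beta\|\big),\qquad\beta\in\mathcal C^\infty_{0,2}(M).$$
This condition is local and does not involve an orientation. We use the following standard facts.

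\begin{enumerate}
\item[(A)] $M$ is subelliptic in degree $(0,2)$ if $k=1$ and the Levi form is nondegenerate with $r$ negative eigenvalues, where $2\notin\{r,n-r\}$. This is Kohn's estimate under condition $Y(2)$; see \cite[\S5.4]{FK}. The same is true if $n=2$ and $M$ is $1$-pseudoconcave \cite{HN1}.
\item[(B)] If $M$ is subelliptic in degree $(0,2)$, there is a compact operator $G$ on $L^2_{0,2}(M)$, the \emph{Green operator}, which maps $\mathcal C^\infty_{0,2}(M)$ continuously into itself and satisfies $\Box_MG\beta=\beta$ for all smooth $\beta$ orthogonal to $\ker\Box_M$. See \cite{KN} and \cite[\S5.4]{FK}.
\end{enumerate}
For $n=1$ there are no nonzero $(0,2)$-forms, so the estimate holds trivially and $G=0$.

\section{Construction of a nowhere exact closed form}

We begin with the forms that will violate (\ref{key}).

\begin{lemma}\label{peak}\ \\
Let $\xi$ be a Lorentzian covector at $p$, let $U$ be an open neighborhood of $p$, and let $m\in\N$. There is a sequence $(g_\lambda)_{\lambda\in\N}$ in $\mathcal D_{0,1}(U)$ such that
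$$\liminf_{\lambda\to\infty}\|g_\lambda\|>0,\qquad \opa_Mg_\lambda\to0\ \text{ weakly in }L^2,\qquad \|g_\lambda\|_{\mathcal C^m}\,\|\opa_M^*g_\lambda\|\to0 .$$
\end{lemma}

{\it Proof.} Take an orthonormal frame $V_1,\dots,V_n$ of $T^{0,1}M$ near $p$ in which $\mathcal L_\xi$ is diagonal with entries $-\mu_1,\mu_2,\dots,\mu_n$, where all $\mu_j>0$. Let $\theta_1,\dots,\theta_n$ be the dual $(0,1)$-forms, and put
$$X_1=\ol V_1,\qquad X_j=V_j\quad(j\ge2).$$
For a function $h$ supported near $p$ we have, with $c=\operatorname{div}X_1$,
\begin{equation}\label{operators}
\opa_M^*(h\theta_1)=-(X_1+c)h,\qquad
\opa_M(h\theta_1)=\sum_{j\ge2}(X_jh)\,\theta_j\wedge\theta_1+h\,\opa_M\theta_1 .
\end{equation}
Since $\xi([V_j,V_l])=0$ and $\mathcal L_\xi$ is diagonal,
\begin{equation}\label{brackets}
\xi([X_j,X_l])=0,\qquad \xi([X_j,\ol X_l])=2i\mu_j\delta_{jl}\qquad(1\le j,l\le n).
\end{equation}

{\it Step 1: a quadratic phase.} Choose coordinates $x=(z,s)\in\C^n\times\R^k$ centered at $p$ such that $X_j=\pa/\pa\ol z_j$ and $\xi=ds_1$ at $p$. Expand
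$$X_js_1=\sum_l\big(A_{jl}\ol z_l+B_{jl}z_l\big)+\ell_j(s)+O(|x|^2),$$
with $\ell_j$ linear. Then (\ref{brackets}) reads $A_{lj}=A_{jl}$ and $\ol B_{lj}-B_{jl}=2i\mu_j\delta_{jl}$. Hence the polynomial
$$w=s_1-\sum_{j,l}B_{jl}\ol z_jz_l-\operatorname{Re}\Big(\sum_{j,l}A_{jl}\ol z_j\ol z_l+2\sum_j\ell_j(s)\ol z_j\Big)+i|s|^2$$
satisfies
$$X_jw=O(|x|^2)\quad(1\le j\le n),\qquad \operatorname{Im}w=\sum_j\mu_j|z_j|^2+|s|^2 .$$

{\it Step 2: higher accuracy for $X_1$ alone.} Fix an integer $N>2m+2+d/2$. For every smooth $f=O(|x|^r)$, $r\geq0$, there is a polynomial $v=O(|x|^{r+1})$ in $z,\ol z,s$ with $X_1v=f+O(|x|^N)$. Indeed, let $v_1$ be a homogeneous $\ol z_1$-antiderivative of the degree $r$ Taylor term of $f$. As $X_1=\pa/\pa\ol z_1$ at $0$, we have $f-X_1v_1=O(|x|^{r+1})$, and we repeat the step finitely often.

Applied to $f=-X_1w$ and to $f=-c$, this gives polynomials $\varphi=w+O(|x|^3)$ and $b$ such that
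\begin{equation}\label{phase}
X_1\varphi=O(|x|^N),\qquad X_1b+c=O(|x|^N),\qquad X_j\varphi=O(|x|^2)\quad(j\ge2).
\end{equation}
Moreover $\delta|x|^2\le\operatorname{Im}\varphi\le\delta^{-1}|x|^2$ on a small ball about $p$ in $U$, for some $\delta>0$.\\

{\it Step 3: the forms.} Let $\chi$ be a cutoff function supported in this ball and equal to $1$ near $p$, and set
$$g_\lambda=\lambda^{d/4}\,\chi\,e^{i\lambda\varphi+b}\,\theta_1 .$$
Then $\|g_\lambda\|_{\mathcal C^m}=O(\lambda^{m+d/4})$. For large $\lambda$ we have $|g_\lambda|\gtrsim\lambda^{d/4}$ on $\{|x|\le\lambda^{-1/2}\}$, which gives the first assertion. By (\ref{operators}) and (\ref{phase}), and since $X_1\chi$ vanishes near $p$,
$$|\opa_Mg_\lambda|\lesssim(1+\lambda|x|^2)\,\lambda^{d/4}e^{-\delta\lambda|x|^2},\qquad
|\opa_M^*g_\lambda|\lesssim\lambda|x|^N\,\lambda^{d/4}e^{-\delta\lambda|x|^2}.$$
The substitution $x=y/\sqrt\lambda$ yields
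$$\|\opa_Mg_\lambda\|=O(1),\qquad\|\opa_Mg_\lambda\|_{L^1}=O(\lambda^{-d/4}),\qquad\|\opa_M^*g_\lambda\|=O(\lambda^{1-N/2}).$$
A bounded sequence in $L^2$ which tends to $0$ in $L^1$ tends to $0$ weakly in $L^2$. This is the second assertion, and the third follows from the choice of $N$. \hfill$\square$\\

\begin{theorem}\label{form}\ \\
Let $M$ be a compact abstract $CR$ manifold which is subelliptic in degree $(0,2)$ and has a Lorentzian covector at each point. Then some $\opa_M$-closed $\omega\in\mathcal C^\infty_{0,1}(M)$ is not $\opa_M$-exact on any nonempty open set.
\end{theorem}

{\it Proof.} Let $\mathcal Z$ be the Fr\'echet space of $\opa_M$-closed smooth $(0,1)$-forms on $M$. For $j\in\N$ and $U\neq\emptyset$ in a countable base of the topology of $M$, the set
$$F_{U,j}=\big\{\omega\in\mathcal Z:\ |(\omega,g)|\le j\,\|\opa_M^*g\|\ \text{ for all }g\in\mathcal D_{0,1}(U)\big\}$$
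is closed, convex and symmetric. If $\omega=\opa_Mu$ near $\ol U$, then $(\omega,g)=(u,\opa_M^*g)$, so $\omega\in F_{U,j}$ for large $j$.

Suppose the theorem is false. Then the sets $F_{U,j}$ cover $\mathcal Z$. By Baire's theorem one of them has an interior point, and so is a neighborhood of $0$. Thus, for some $U$, $m_0$ and $C_0$,
\begin{equation}\label{baire}
|(\omega,g)|\le C_0\,\|\omega\|_{\mathcal C^{m_0}}\|\opa_M^*g\|,\qquad\omega\in\mathcal Z,\quad g\in\mathcal D_{0,1}(U).
\end{equation}

For $g\in\mathcal D_{0,1}(U)$ put
$$Pg=g-\opa_M^*G\opa_Mg .$$
This form is closed. Indeed, $\opa_Mg$ is orthogonal to $\ker\Box_M$, so $\gamma=G\opa_Mg$ satisfies $\Box_M\gamma=\opa_Mg$, that is, $\opa_MPg=\opa_M^*\opa_M\gamma$. The left side lies in the kernel of $\opa_M$ and the right side is orthogonal to that kernel, so both vanish. By (B) there is an $m$ with $\|Pg\|_{\mathcal C^{m_0}}\lesssim\|g\|_{\mathcal C^m}$. Since
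$$(Pg,g)=\|g\|^2-(G\opa_Mg,\opa_Mg),$$
taking $\omega=Pg$ in (\ref{baire}) gives the inequality (\ref{key}) for all $g\in\mathcal D_{0,1}(U)$.

Now insert in (\ref{key}) the forms $g_\lambda$ of Lemma \ref{peak}, for these $U$ and $m$. The first term on the right tends to $0$, because $\opa_Mg_\lambda\to0$ weakly and $G$ is compact. The second term tends to $0$ as well, while the left side does not. This is a contradiction. \hfill$\square$

\section{Construction of $CR$ line bundles}

This step is due to \cite{H,BH2}. We include its proof for completeness.

\begin{theorem}\label{bundle}\ \\
If an abstract $CR$ manifold $M$ carries a $\opa_M$-closed smooth $(0,1)$-form $\omega$ which is not $\opa_M$-exact on any nonempty open set, then there are bundles $L_a$ over $M$ with the properties listed in Theorem \ref{main}.
\end{theorem}

{\it Proof.} For $a\ge0$ let $L_a$ be the smooth bundle $M\times\C$, with fiber coordinate $\zeta$, and let $T^{0,1}L_a$ be spanned by
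$$\frac{\pa}{\pa\ol\zeta}\qquad\text{and}\qquad V^a=V-a\,\omega(V)\,\zeta\frac{\pa}{\pa\zeta},\quad V\in T^{0,1}M .$$
This subbundle has rank $n+1$ and meets its conjugate only in zero. The fields $V^a$ commute with $\pa/\pa\ol\zeta$, and $[V^a,W^a]=[V,W]^a$ because
$$V\omega(W)-W\omega(V)-\omega([V,W])=\opa_M\omega(V,W)=0 .$$
So we have a $CR$ structure, for which the projection is a $CR$ submersion. Addition and scalar multiplication are $CR$ maps, since the vertical part of $V^a$ is linear in $\zeta$. The structure depends smoothly on $a$ and is the product structure for $a=0$. Hence $L_a\to L_0$ in the $\mathcal C^\infty$ topology.

A section $\zeta=\sigma(x)$ is $CR$ exactly when $\opa_M\sigma=-a\sigma\omega$. If $a>0$ and $L_a$ were $CR$ trivializable over a nonempty open set, this equation would have a nonvanishing solution on a small ball. There $\omega=\opa_M(-a^{-1}\log\sigma)$, contrary to the hypothesis. \hfill$\square$

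\section{Proof of the main theorems}

{\it Proof of Theorem \ref{main}.} There is a Lorentzian covector at each point by definition. Since $n\ne3$, we have $2\notin\{1,n-1\}$, so $M$ is subelliptic in degree $(0,2)$ by (A). Theorem \ref{form} provides $\omega$, and Theorem \ref{bundle} provides the bundles. \hfill$\square$\\

{\it Proof of Theorem \ref{higher}.} Here each nonzero characteristic covector has a Levi form of signature $(1,1)$, and is therefore Lorentzian. The second case of (A) gives subellipticity in degree $(0,2)$, and Theorems \ref{form} and \ref{bundle} apply as before. \hfill$\square$\\

{\it Remark.} The auxiliary Theorem 3.2 of \cite{BH2} assumes only that $H^{0,2}(M)$ is Hausdorff, which is weaker than the subellipticity assumed in Theorem \ref{form}. This costs nothing for Theorems \ref{main} and \ref{higher}, since in both cases \cite{BH2} derives the Hausdorff property from the estimates in (A). The restriction $n\neq3$ enters only through (A). The conjecture in \cite{BH2} that it can be removed is not addressed here.

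\begin{thebibliography}{BHN}

\bibitem[AFN]{AFN} A. Andreotti, G. Fredricks, M. Nacinovich: {\it On the absence of Poincar\'e lemma in tangential Cauchy-Riemann complexes.} Ann. Sc. Norm. Super. Pisa {\bf 8} (1981), 365--404.

\bibitem[BS]{BS} R. Berman, J. Sj\"ostrand: {\it Asymptotics for Bergman-Hodge kernels for high powers of complex line bundles.} Ann. Fac. Sci. Toulouse Math. {\bf 16} (2007), 719--771.

\bibitem[BdM]{BdM} L. Boutet de Monvel: {\it Int\'egration des \'equations de Cauchy-Riemann induites formelles.} S\'eminaire Goulaouic-Lions-Schwartz 1974--1975, Exp. 9.

\bibitem[BH1]{BH1} J. Brinkschulte, C.D. Hill: {\it Obstructions to finite dimensional cohomology of abstract Cauchy-Riemann complexes.} Ann. Sc. Norm. Super. Pisa (5) {\bf 15} (2016), 343--354.

\bibitem[BH2]{BH2} J. Brinkschulte, C.D. Hill: {\it Non locally trivializable $CR$ line bundles over compact Lorentzian $CR$ manifolds.} Ann. Inst. Fourier {\bf 68} (2018), 101--108; arXiv:1706.05346.

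\bibitem[BHN]{BHN} J. Brinkschulte, C.D. Hill, M. Nacinovich: {\it On the nonvanishing of abstract Cauchy-Riemann cohomology groups.} arXiv:1509.04461.

\bibitem[FK]{FK} G.B. Folland, J.J. Kohn: {\it The Neumann problem for the Cauchy-Riemann complex.} Ann. of Math. Studies {\bf 75}, Princeton University Press, 1972.

\bibitem[H]{H} C.D. Hill: {\it Counterexamples to Newlander-Nirenberg up to the boundary.} Proc. Sympos. Pure Math. {\bf 52}, Part 3 (1991), 191--197.

\bibitem[HN1]{HN1} C.D. Hill, M. Nacinovich: {\it Pseudoconcave $CR$ manifolds.} In: Complex analysis and geometry, Lecture Notes in Pure and Appl. Math. {\bf 173}, Dekker, 1996, 275--297.

\bibitem[HN2]{HN2} C.D. Hill, M. Nacinovich: {\it A weak pseudoconcavity condition for abstract almost $CR$ manifolds.} Invent. Math. {\bf 142} (2000), 251--283.

\bibitem[HN3]{HN3} C.D. Hill, M. Nacinovich: {\it Non completely solvable systems of complex first order PDE's.} arXiv:1111.1502.

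\bibitem[Ho]{Ho} L. H\"ormander: {\it Differential equations without solutions.} Math. Ann. {\bf 140} (1960), 169--173.

\bibitem[KN]{KN} J.J. Kohn, L. Nirenberg: {\it Non-coercive boundary value problems.} Comm. Pure Appl. Math. {\bf 18} (1965), 443--492.

\bibitem[W]{W} S.M. Webster: {\it The integrability problem for $CR$ vector bundles.} Proc. Sympos. Pure Math. {\bf 52}, Part 3 (1991), 355--368.

\end{thebibliography}

\end{document}
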